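\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathrm{S}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\ol}{\overline}

\begin{document}
\title{Subgroups of symmetric groups: a short proof of Pyber's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roney-Dougal and Tracey proved that the number of subgroups of $\Sn_n$ lies between $2^{n^2/16+\alpha n\log n}$ and $2^{n^2/16+\beta n^{3/2}}$, for absolute constants $\alpha>0$ and $\beta$, and so confirmed a conjecture of Pyber. We give a short proof of these bounds. It needs no computer calculations, no analysis of subdirect products, and no bounds on the generator numbers of transitive groups. The main step is a container argument, which counts the $p$-subgroups of $\Sn_n$ for all primes $p$ at once.

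\smallskip

\noindent MSC areas: 20B35, 20E07, 20D10, 05A16.
\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper, we give a short and computer-free proof of the Roney-Dougal--Tracey estimate for the number $|\Sub(\Sn_n)|$ of subgroups of the symmetric group of degree $n$.

The problem arose in the enumeration of finite groups. A set of $\lfloor n/2\rfloor$ disjoint transpositions generates an elementary abelian group, which already has $2^{n^2/16+O(n)}$ subgroups. In 1993, Pyber \cite{Pyber} showed that $|\Sub(\Sn_n)|\le 24^{(1/6+o(1))n^2}$, and conjectured that the constant $1/16$ from the elementary abelian example is the true one. Roney-Dougal and Tracey \cite[Theorem 1]{RDT} proved this in 2025, in the following form. All logarithms without a subscript have base $2$.

\begin{MainTheorem}\label{thm:main}
There are absolute constants $\alpha>0$ and $\beta$ such that every integer $n>1$ satisfies
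\[2^{n^2/16+\alpha n\log n}\le |\Sub(\Sn_n)|\le 2^{n^2/16+\beta n^{3/2}}.\]
\end{MainTheorem}

Theirs is the only earlier proof that we know of. We keep its outline, which passes from $p$-groups to nilpotent groups, then to soluble groups, and then to all groups. We replace its two substantial steps.

The first of these is the enumeration of the set $\Sub_p(\Sn_n)$ of $p$-subgroups of $\Sn_n$. In \cite{RDT}, this begins with a reduction to bounded orbit lengths, based on \cite{Tracey}. It continues with counts of subdirect products and of epimorphisms, separate arguments for $p=2$, $p=3$, $p\in\{5,7\}$ and $p\ge 11$, and machine calculations with the transitive $2$-groups of degree up to $32$. We shall prove the following directly.

\begin{MainTheorem}\label{thm:p}
There is an absolute constant $\kappa$ such that, for all primes $p$ and all $n\ge1$,
\[|\Sub_p(\Sn_n)|\le p^{n^2/(4p^2)}\,2^{\kappa n^{3/2}}.\]
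\end{MainTheorem}

The error term here is weaker than the $O(n\log n)$ of \cite[Theorem 2]{RDT}, but it is all that Theorem~\ref{thm:main} requires. We do not recover that sharper estimate, or the results of \cite{RDT} on random subgroups.

Our model is the usual count of the $d$-dimensional subspaces of $\mathbb{F}_p^a$. Dividing the number of $d$-tuples of vectors by the number of bases of one subspace gives roughly $p^{d(a-d)}\le p^{a^2/4}$. Given a $p$-subgroup $G$ of $\Sn_n$, we shall use $O(\sqrt n)$ of its elements to specify a subgroup $L\le G$, and a set $X$ of at most $p^{n/p}|L|$ permutations that contains a sizeable part of $G$. Choosing the remaining generators of $G$ from $X$ then reproduces the vector space count, with $a=n/p$.

The strategy of encoding a container $X$ by a few elements comes from combinatorics \cite{KW,BMS,ST}, although we need no theorem from those papers. One of our averaging arguments is an instance of dependent random choice \cite{FS}. The quantity $p^{n/p}$ is familiar from the bound of Kov\'acs and Praeger \cite{KP} on abelian quotients of permutation groups, and our bound on $|X|$ is in the same spirit.

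\medskip

The second step is the passage from nilpotent to soluble groups, for which we prove the following.

\begin{MainTheorem}\label{thm:nilp}
Let $k$ be a positive integer, and let $G$ be a soluble group of order at most $2^{k^2}$. Then $G$ is generated by a nilpotent subgroup and at most $6k$ further elements.
\end{MainTheorem}

This is a variant of \cite[Theorem 7]{RDT}. Both the idea of such a statement, and the device of sorting irreducible modules according to whether their multiplicity exceeds a square root, are due to Roney-Dougal and Tracey. Their bound involves the socle length of $G$, which they control by bounding orbit lengths. Ours depends only on $|G|$, so we never need to bound orbit lengths. Our proof counts maximal subgroups by their associated chief factors, a method that goes back to Gasch\"utz \cite{Gaschutz}.

Apart from textbook material, we quote only the four classical results in Theorem~\ref{thm:quoted}. The classification of finite simple groups enters only through the last of them, which is also used in \cite{RDT}.

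We proceed as follows. Section~\ref{sec:background} fixes notation and records the results that we quote. In Section~\ref{sec:containers} we construct the containers, and in Section~\ref{sec:p} we use them to prove Theorem~\ref{thm:p} and to count nilpotent subgroups. Section~\ref{sec:main} contains the proofs of Theorems~\ref{thm:nilp} and~\ref{thm:main}.

\section{Background: Sylow subgroups and soluble groups}\label{sec:background}

All groups are finite, permutations act on the right, and $y^x=x^{-1}yx$. We write $G'$ and $\Phi(G)$ for the derived and Frattini subgroups of $G$. Random elements are always chosen uniformly and independently. The constants implied by $O(\cdot)$ are absolute; in particular, they do not depend on $p$.

\subsection{Cells and closures}\label{subsec:cells}

Let $p\le n$ be prime, and let $\Sn_n$ act on $\Omega=\{0,\ldots,n-1\}$. A \emph{cell} is a subset of $\Omega$ of the form $\{cp^i,\ldots,(c+1)p^i-1\}$, for integers $c,i\ge0$. Any two cells are nested or disjoint. A cell of size $p^i>1$ is the union of $p$ cells of size $p^{i-1}$, which we call its \emph{children}.

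Let $P$ be the standard Sylow $p$-subgroup of $\Sn_n$: the direct product of iterated wreath products of $C_p$, one acting on each maximal cell. Then $P$ permutes the cells and fixes each maximal cell. The stabiliser in $P$ of a non-singleton cell induces a cyclic group of order $p$ on its children. A $p$-subgroup of $\Sn_m$ has order at most $p^{(m-1)/(p-1)}\le p^{m-1}$, and so
\begin{equation}\label{eq:P}
|P|\le 2^n\qquad\text{and}\qquad \log_p|P|\le 2n/p\le n.
\end{equation}

\begin{Definition}\label{def:closure}
Let $M\le P$. The minimal $M$-invariant cells are called \emph{$M$-cells}. The \emph{closure} $\ol{M}$ of $M$ is the group of all elements of $P$ that fix each $M$-cell setwise. A subgroup of $P$ is \emph{closed} if it is the closure of some subgroup.
\end{Definition}

On the children of a non-singleton $M$-invariant cell, $M$ acts either transitively or trivially. In the first case the cell is an $M$-cell, and in the second all of its children are $M$-invariant. Descending from the maximal cells, we see that the $M$-cells partition $\Omega$ into intervals. There are $2^{n-1}$ such partitions, so \emph{$P$ has fewer than $2^n$ closed subgroups}.

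The following is an easy relative of the fact that a minimally transitive group of degree $n$ can be generated by at most $\log n$ elements \cite[Lemma 3.1]{NVL}.

\begin{Lemma}\label{lem:closure}
Let $K\le P$, and let $M$ be generated by $\lceil\log n\rceil$ random elements of $K$. Then $\ol{M}=\ol{K}$ with probability at least $1/2$.
\end{Lemma}

\begin{proof}
There are at most $n/2$ non-singleton $K$-cells. For each of them, the probability that $M$ acts trivially on its children is $p^{-\lceil\log n\rceil}\le 1/n$. So with probability at least $1/2$ every $K$-cell is an $M$-cell, and then the two partitions coincide.
\end{proof}

\subsection{Soluble groups}

\begin{Theorem}\label{thm:quoted}
\begin{enumerate}[\upshape(i)]
\item \textup{(P\'alfy \cite{Palfy}, Wolf \cite{Wolf})} A soluble group that acts faithfully and irreducibly on a finite vector space $V$ has order at most $|V|^{9/4}$.
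\item \textup{(Dixon \cite[Theorem 3]{Dixon})} A soluble subgroup of $\Sn_n$ has order at most $24^{(n-1)/3}<4^n$.
\item \textup{(Pyber \cite[Lemma 3.2]{Pyber})} The maximal soluble subgroups of $\Sn_n$ lie in at most $2^{17n}$ conjugacy classes.
\item \textup{(Aschbacher--Guralnick \cite[Theorem A]{AG})} Every finite group is generated by a soluble subgroup and one further element.
\end{enumerate}
\end{Theorem}

We also recall the structure of primitive soluble groups; see \cite[Chapter A, \S\S15--16]{DH}.

\begin{Lemma}\label{lem:primitive}
Let $U$ be a maximal subgroup of a soluble group $G$, and let $K$ be its core. Then $G/K$ has a unique minimal normal subgroup $V$, which is elementary abelian of order $|G:U|$ and is equal to $C_G(V)/K$. Every maximal subgroup of $G$ with core $K$ is conjugate to $U$, so there are at most $|V|$ such subgroups.
\end{Lemma}

\section{Containers for $p$-subgroups of $\Sn_n$}\label{sec:containers}

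Throughout this section, $p$, $n$ and $P$ are as in Section~\ref{subsec:cells}, and we set
\[j=\lceil\log n\rceil,\qquad q=\lceil\sqrt n\rceil+1\ge 3,\qquad r(e)=\lceil j(1+\sqrt e)\rceil+2q+2\quad\text{for } e\ge0.\]

\begin{Definition}\label{def:container}
The \emph{container} associated with subgroups $M$ and $L$ of $P$ is the set
\[X(M,L)=\{x\in\ol{M} : M^x\le L\}.\]
For $L\le G\le P$, we let $e_G(L)=\log_p|L\Phi(G):L|$, which is at most $n$ by \eqref{eq:P}.
\end{Definition}

Our main result in this section states that every subgroup of $P$ has a large intersection with a container that is specified by few elements.

\begin{Proposition}\label{prop:container}
Let $G\le P$. Then $G$ has a $j$-generated subgroup $M$ and a $5q$-generated subgroup $L$ such that, with $r=r(e_G(L))$,
\[|G\cap X(M,L)|\ge 2p^{-r}|G|.\]
\end{Proposition}

Before proving this, we show that containers are small. This is the source of the constant $1/16$ in Theorem~\ref{thm:main}.

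\begin{Lemma}\label{lem:small}
Let $M,L\le P$. Then $|X(M,L)|\le p^{n/p}|L|$.
\end{Lemma}

\begin{proof}
Let $\Delta_1,\ldots,\Delta_t$ be the $M$-cells, and let $T_i$ be the group induced by $\ol{M}$ on $\Delta_i$. We first find $y_i\in M$ such that the centraliser $C_i$ of $y_i|_{\Delta_i}$ in $T_i$ satisfies
\begin{equation}\label{eq:cent}
|C_i|\le p^{|\Delta_i|/p}.
\end{equation}
If $|\Delta_i|=1$ then any $y_i$ will do. Otherwise, choose $y_i\in M$ that acts as a $p$-cycle on the children of $\Delta_i$. The kernel of the action of $C_i$ on these children has index $p$. This kernel commutes with $y_i|_{\Delta_i}$, so it acts faithfully on each single child, and hence has order at most $p^{|\Delta_i|/p-1}$. This proves \eqref{eq:cent}.

Let $\Gamma_i=\Delta_1\cup\cdots\cup\Delta_i$, and let $L_i$ be the pointwise stabiliser of $\Gamma_i$ in $L$, so that $L_0=L$ and $L_t=1$. We specify $x\in X(M,L)$ one cell at a time. Suppose that $x|_{\Gamma_{i-1}}$ is known. Both $x$ and $y_i$ preserve $\Gamma_{i-1}$, so the restriction of $y_i^x$ to $\Gamma_{i-1}$ is known too. Since $y_i^x\in L$, this confines $y_i^x$ to a single right coset of $L_{i-1}$. Elements in the same right coset of $L_i$ agree on $\Delta_i$, so there are at most $|L_{i-1}:L_i|$ possibilities for the restriction of $y_i^x$ to $\Delta_i$. Each of them confines $x|_{\Delta_i}$ to a single coset of $C_i$ in $T_i$. Therefore
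\[|X(M,L)|\le\prod_{i=1}^t|L_{i-1}:L_i|\,|C_i|\le p^{n/p}|L|.\qedhere\]
\end{proof}

Next, we approximate $G$ by a subgroup with few generators.

\begin{Lemma}\label{lem:approx}
Let $G\le P$. Then $G$ has a $5q$-generated subgroup $K$ with the following properties, where $e=e_G(K)$.
\begin{enumerate}[\upshape(i)]
\item If $H\le P$ is closed and $|K:K\cap H|\le p^q$, then $|G:G\cap H|\le p^{2q}$.
\item For all $x\in G$, the index $|\langle K,x\rangle:K|$ is at most $p^{1+\sqrt e}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first secure (i), using random elements $g_1,\ldots,g_{3q}$ of $G$. Fix a closed subgroup $H$ with $|G:G\cap H|>p^{2q}$. In the action on the right cosets of $H$ in $P$, let $O_i$ be the orbit of $H$ under $\langle g_1,\ldots,g_i\rangle$. Then $O_0\subseteq O_1\subseteq\cdots\subseteq O_{3q}$, and each $|O_i|$ is a power of $p$.

Call step $i$ \emph{idle} if $|O_{i-1}|\le p^q$ and $Hg_i\in O_{i-1}$. The coset $Hg_i$ is uniformly distributed over more than $p^{2q}$ cosets. So, whatever $g_1,\ldots,g_{i-1}$ may be, step $i$ is idle with conditional probability at most $p^{-q}$. If $|O_{3q}|\le p^q$, then the orbit grows in at most $q$ steps, and so at least $2q$ steps are idle. Since $q\ge3$, this has probability at most
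\[\binom{3q}{2q}p^{-2q^2}\le 2^{3q-2q^2}\le 2^{-q^2}<2^{-n}.\]
There are fewer than $2^n$ closed subgroups, so for some choice of the $g_i$ the group $K=\langle g_1,\ldots,g_{3q}\rangle$ satisfies (i). Enlarging $K$ within $G$ cannot decrease $|K:K\cap H|$, and so preserves (i).

Now suppose that (ii) fails for some $x\in G$. Let $K^+=\langle K,x\rangle$ and $e^+=e_G(K^+)$. As $G/\Phi(G)$ is elementary abelian,
\[p^{e^+}|K^+:K|=|K^+\Phi(G):K\Phi(G)|\,p^{e}\le p^{1+e}.\]
Hence $0\le e^+<e-\sqrt e$, and so $\sqrt{e^+}<\sqrt e-1/2$. We replace $K$ by $K^+$ and repeat. Initially $e\le n$, so (ii) holds after at most $2\sqrt n\le 2q$ replacements.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:container}]
Let $K$ and $e$ be as in Lemma~\ref{lem:approx}, and let $s=1+\sqrt e\le q$. For $x\in G$, put $K_x=K\cap xKx^{-1}=\{y\in K: y^x\in K\}$. By Lemma~\ref{lem:approx}(ii),
\begin{equation}\label{eq:Kx}
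|K:K_x|\le|\langle K,x\rangle:xKx^{-1}|=|\langle K,x\rangle:K|\le p^s.
\end{equation}

Let $M$ be generated by $j$ random elements of $K$, and call $x\in G$ \emph{good} if $M\le K_x$ and $\ol{M}=\ol{K_x}$. For a fixed $x$, all $j$ elements lie in $K_x$ with probability at least $p^{-sj}$. Conditional on this event they are random elements of $K_x$, so by Lemma~\ref{lem:closure} the probability that $x$ is good is at least $\frac12p^{-sj}$. We may therefore fix $M$ so that at least $\frac12p^{-sj}|G|$ elements of $G$ are good.

In particular some $x$ is good, and for this $x$ we have $K_x\le K\cap\ol{M}$. Thus $|K:K\cap\ol{M}|\le p^q$ by \eqref{eq:Kx}, and so $|G:G\cap\ol{M}|\le p^{2q}$ by Lemma~\ref{lem:approx}(i). It follows that, for some $g\in G$, the number of good elements in the coset $(G\cap\ol{M})g$ is at least
\[\tfrac12p^{-sj-2q}|G|\ge 2p^{-r(e)}|G|.\]
Let $L=gKg^{-1}$, so that $L$ is $5q$-generated and $e_G(L)=e$. If $z\in G\cap\ol{M}$ and $zg$ is good, then $M^{zg}\le K$, and hence $M^z\le L$. So all such $z$ lie in $G\cap X(M,L)$, and the result follows.
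\end{proof}

\section{The proof of Theorem~\ref{thm:p}}\label{sec:p}

We now carry out the vector space count described in the introduction. If $e_G(L)$ is large then Proposition~\ref{prop:container} is weak, but $G$ then has many more elements from which to choose its generators. The second effect will outweigh the first.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
We may assume that $n\ge p$, and we keep the notation of Section~\ref{sec:containers}. There are at most $n!=2^{O(n^{3/2})}$ Sylow $p$-subgroups of $\Sn_n$, so it suffices to count the subgroups of $P$.

To each $G\le P$ we assign a quadruple $(M,L,d,e)$, where $M$ and $L$ are given by Proposition~\ref{prop:container}, $d=\log_p|G:L\Phi(G)|$, and $e=e_G(L)$. Notice that $|G|=p^{d+e}|L|$. By \eqref{eq:P}, the number of quadruples that occur is at most $|P|^{j+5q}(n+1)^2=2^{O(n^{3/2})}$. Fix one of them, let $\mathcal{G}$ be the set of groups to which it is assigned, and write
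\[X=X(M,L),\qquad r=r(e),\qquad a=n/p,\qquad u=\max\{d-r,0\}.\]

Let $G\in\mathcal{G}$. We choose $x_1,\ldots,x_u\in G\cap X$ in turn, with $x_i$ outside $\langle L,\Phi(G),x_1,\ldots,x_{i-1}\rangle$. This subgroup has index $p^{d-i+1}>p^r$ in $G$, whilst $|G\cap X|\ge2p^{-r}|G|$. So there are at least $p^{-r}|G|=p^{d+e-r}|L|$ choices for each $x_i$. Since $d-u\le r$, Burnside's Basis Theorem shows that each resulting sequence can be extended by $r$ elements of $G$ to a sequence that generates $G$ together with $L$.

The extended sequence lies in $X^u\times P^r$ and determines $G$. Hence, by Lemma~\ref{lem:small} and \eqref{eq:P},
\[|\mathcal{G}|\,\bigl(p^{d+e-r}|L|\bigr)^u\le|X|^u|P|^r\le\bigl(p^a|L|\bigr)^up^{2ar}.\]
As $u(d-r)=u^2$, this gives
\begin{equation}\label{eq:count}
\log_p|\mathcal{G}|\le u(a-e-u)+2ar.
\end{equation}

If $e\le a$ then $u(a-e-u)\le(a-e)^2/4\le a^2/4-ae/4$. Otherwise $u(a-e-u)\le0$, and $e\le2a$ by \eqref{eq:P}. In both cases $u(a-e-u)\le a^2/4-ae/8$. Furthermore $j\sqrt e-e/16\le4j^2$, so \eqref{eq:count} yields
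\[\log_p|\mathcal{G}|\le\frac{a^2}{4}+2a\Bigl(r-\frac{e}{16}\Bigr)\le\frac{a^2}{4}+2a\,(4j^2+j+2q+3).\]
The last bracket is $O(\sqrt n)$, and $p^a\le2^n$. Therefore $|\mathcal{G}|\le p^{n^2/(4p^2)}2^{O(n^{3/2})}$, and summing over the quadruples completes the proof.
\end{proof}

As in \cite{RDT}, we pass to the set $\Sub_{\mathrm{nilp}}(\Sn_n)$ of nilpotent subgroups by writing each orbit as a cartesian product.

\begin{Corollary}\label{cor:nilp}
For all $n\ge1$, we have $|\Sub_{\mathrm{nilp}}(\Sn_n)|\le 2^n\,n!\,2^{n^2/16+\kappa n^{3/2}}$.
\end{Corollary}

\begin{proof}
Let $J\le\Sn_n$ be nilpotent, with Sylow subgroups $J_p$ and with orbits $\Delta_1,\ldots,\Delta_t$ of lengths $m_1,\ldots,m_t$. A point stabiliser in $J$ is the direct product of its intersections with the $J_p$. So we may identify $\Delta_i$ with a product $\prod_{p\mid m_i}\Delta_{i,p}$ of standard sets, where $|\Delta_{i,p}|$ is the $p$-part of $m_i$, in such a way that $J_p$ acts on the coordinate $\Delta_{i,p}$ alone (and acts trivially if $p\nmid m_i$). The sequence $(m_1,\ldots,m_t)$ can be chosen in at most $2^n$ ways. The orbits and their identifications can then be chosen in at most $n!$ ways.

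Fix these choices. Let $\Omega_p$ be the disjoint union of the sets $\Delta_{i,p}$ with $p\mid m_i$, and let $n_p=|\Omega_p|$. A sum of integers greater than $1$ is at most their product, so $\sum_pn_p\le n$. The group $J$ is determined by the $p$-groups that the $J_p$ induce on the sets $\Omega_p$. Since $(\log p)/(4p^2)\le1/16$ for every prime $p$, Theorem~\ref{thm:p} bounds the number of possibilities for these by
\[\prod_p2^{n_p^2/16+\kappa n_p^{3/2}}\le2^{n^2/16+\kappa n^{3/2}}.\qedhere\]
\end{proof}

\section{The proofs of Theorems~\ref{thm:nilp} and~\ref{thm:main}}\label{sec:main}

To prove Theorem~\ref{thm:nilp}, we divide the maximal subgroups of $G$ into two families. A nilpotent subgroup and $3k$ elements will escape from every member of the first, and $3k$ random elements from every member of the second.

\begin{proof}[Proof of Theorem~\ref{thm:nilp}]
Let $\mathcal{V}$ be a set of representatives for the $G$-isomorphism classes of chief factors of $G$, so that $|\mathcal{V}|\le k^2$. Call $V\in\mathcal{V}$ \emph{frequent} if it occurs more than $k$ times in a chief series of $G$, and \emph{rare} otherwise. By the Jordan--H\"older Theorem, this does not depend on the series. The \emph{type} of a maximal subgroup of $G$ is the member of $\mathcal{V}$ that represents the chief factor given by Lemma~\ref{lem:primitive}.

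The product of the orders of the frequent $V$ is at most $|G|^{1/k}\le2^k$. Let $C$ be the intersection of their centralisers in $G$, with $C=G$ if there are none. Then $|G:C|\le2^{3k}$ by Theorem~\ref{thm:quoted}(i), so $G=\langle C,Y\rangle$ for some set $Y$ of at most $3k$ elements.

Choose $J\le C$ minimal subject to $JC'=C$. If a maximal subgroup $J_0$ of $J$ did not contain $J\cap C'$, then $J_0C'=C$, contrary to minimality. Hence every maximal subgroup of $J$ contains $J'$ and so is normal, and therefore $J$ is nilpotent.

Let $U$ be a maximal subgroup of $G$ of frequent type $V$, with core $K$. Since $C\le C_G(V)$ and $C_G(V)/K$ is abelian, $C'\le K\le U$. But $G=\langle C',J,Y\rangle$, so $U$ does not contain $J\cup Y$.

Now let $V$ be rare, and let $D=C_G(V)$. The core of a maximal subgroup of type $V$ is the kernel of a $G$-equivariant homomorphism $D\to V$. We count such homomorphisms by working up a chief series of $G$ that passes through $D$. If two of them agree on one term, then on the next term they differ by a $G$-homomorphism from the intervening chief factor $F$ to $V$. This is trivial unless $F$ is $G$-isomorphic to $V$. In that case there are at most $|V|$ possibilities, since the image of one non-zero vector determines the map. Hence there are at most $|V|^k$ cores, and by Lemma~\ref{lem:primitive} there are at most $|V|^{k+1}$ maximal subgroups of type $V$, each of index $|V|$.

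It follows that the probability that $3k$ random elements of $G$ lie in a common maximal subgroup of rare type is at most
\[\sum_{V\text{ rare}}|V|^{k+1-3k}\le k^2\,2^{1-2k}<1.\]
So some set $Z$ of at most $3k$ elements is contained in no such subgroup. Then no maximal subgroup contains $J\cup Y\cup Z$, and so $G=\langle J,Y,Z\rangle$.
\end{proof}

It remains to assemble the upper bound and to check the lower bound. For the latter we use the construction from \cite{RDT}, with a direct count that covers all degrees.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\lceil\sqrt{2n}\,\rceil$, and let $G\le\Sn_n$. By Theorem~\ref{thm:quoted}(iv), $G=\langle H,g\rangle$ for some soluble subgroup $H$ and some $g\in \Sn_n$. The group $H$ lies in a maximal soluble subgroup $S$ of $\Sn_n$. By Theorem~\ref{thm:quoted}(ii) and (iii), $|S|\le4^n\le2^{k^2}$ and there are at most $2^{17n}n!$ choices for $S$. By Theorem~\ref{thm:nilp}, $H$ is generated by a nilpotent subgroup of $\Sn_n$ and $6k$ elements of $S$. Therefore, by Corollary~\ref{cor:nilp},
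\[|\Sub(\Sn_n)|\le n!\cdot2^{17n}n!\cdot4^{6kn}\cdot|\Sub_{\mathrm{nilp}}(\Sn_n)|\le2^{n^2/16+O(n^{3/2})}.\]
This is the upper bound.

For the lower bound, let $m=\lfloor n/2\rfloor$, $a=\lceil m/2\rceil$ and $b=\lfloor m/2\rfloor$. Any $m$ disjoint transpositions generate a copy of $\mathbb{F}_2^m$. Within it, consider the row spaces of the matrices $(I_a\mid A)$, where $A$ is an $a\times b$ matrix with no zero column. These subgroups are distinct, and the non-trivial orbits of each are the $m$ transposed pairs. Since $b\le2^{a-1}$, their number is
\[(2^a-1)^b\ge2^{ab}(1-b2^{-a})\ge2^{ab-1},\qquad\text{where}\quad ab\ge\frac{m^2-1}{4}\ge\frac{n^2-2n-3}{16}.\]
Different sets of transpositions give different subgroups, because the orbits differ. The number of such sets is the product of the odd positive integers up to $n$, which is at least $\sqrt{(n-1)!}$. Hence
\[\log|\Sub(\Sn_n)|-\frac{n^2}{16}\ \ge\ f(n):=\frac12\log\bigl((n-1)!\bigr)-\frac{2n+19}{16}.\]
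Now $f(5)=\frac12\log24-\frac{29}{16}>0$, the function $f$ is increasing for $n\ge 5$, and $f(n)/(n\log n)\to1/2$. For $2\le n\le4$, the chain $\Sn_1<\cdots<\Sn_n$ shows that $|\Sub(\Sn_n)|\ge n>2^{n^2/16}$. Thus the ratio
\[\frac{\log|\Sub(\Sn_n)|-n^2/16}{n\log n}\]
is positive for every $n>1$, and has lower limit at least $1/2$. Its infimum is therefore positive, and we may take this infimum as $\alpha$.
\end{proof}

\end{document}
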